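\documentclass[reqno]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\tr}{\mathrm{tr}}

\begin{document}
\title{A short proof of the Hall--Ho characterization of the spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{46L54, 46L05}
\keywords{Spectrum, log potential, Brown measure, faithful trace, Taylor series}

\begin{abstract}
Let $a$ be an element of a tracial von Neumann algebra $(\mathcal{A},\tr)$, with regularized log potential
\[
S(\lambda,\varepsilon)=\tr[\log((a-\lambda)^{\ast}(a-\lambda)+\varepsilon)].
\]
Hall and Ho proved that $a-\lambda$ is invertible exactly when $\partial S/\partial\varepsilon$ continues analytically across $\varepsilon=0$. We derive their theorem from one elementary inequality, applied to the terms of a Taylor series. The proof needs no Cauchy transform, Stieltjes inversion, spectral measure, or polar decomposition.

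The argument is valid in every unital $C^{\ast}$-algebra with a faithful tracial state, and it also recovers the norm of $(a-\lambda)^{-1}$ from $S$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a short proof of the main theorem of Hall and Ho \cite[Theorem 2.6]{HallHo}, stated below as Theorem \ref{main.thm}. The theorem says that a point $\lambda$ lies outside the spectrum of an element $a$ of a tracial von Neumann algebra if and only if the $\varepsilon$-derivative of the regularized log potential $S(\lambda,\varepsilon)$ of $a$ is analytic at $\varepsilon=0$. We prove both implications, without using any result of \cite{HallHo}.

We first recall where the theorem comes from. Brown \cite{Brown} attached to $a$ a probability measure that plays the role of an eigenvalue distribution. Its log potential is the limit of $S$ as $\varepsilon\rightarrow0^{+}$. Driver, Hall, and Kemp \cite{DHK} showed that, for the free multiplicative Brownian motion, $S$ can be found by solving a PDE. The support of the Brown measure can be smaller than the spectrum, however, so a further idea is needed to locate the spectrum. Hall and Ho supplied this idea, and used it to show that the two sets agree for several additive and multiplicative models in free probability.

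The proof in \cite{HallHo}, which is the only earlier proof we know, has four steps. First, $\partial S/\partial\varepsilon$ is continued to a complex disk and compared with the Cauchy transform of the law of $h=(a-\lambda)^{\ast}(a-\lambda)$. Second, the Stieltjes inversion formula shows that this law has no mass near $0$. Third, the spectral theorem and the Borel functional calculus identify the support of the law with the spectrum of $h$ \cite[Proposition 2.3]{HallHo}. Fourth, a polar decomposition argument, credited there to Bercovici, passes from the invertibility of $h$ to that of $a-\lambda$ \cite[Lemma 2.8]{HallHo}.

We replace the first three steps by the inequality
\begin{equation}
\max\left(1-\frac{\xi}{r},0\right)\leq\left(\frac{r+\varepsilon}{\xi+\varepsilon}\right)^{n+1},\quad\xi\geq0,\quad r,\varepsilon>0,\quad n\geq0.\label{scalar}
\end{equation}
(For $\xi\leq r$, the number $1$ lies between the two sides; for $\xi>r$, the left-hand side is zero.) When we substitute $h$ for $\xi$, take the trace, and let $\varepsilon$ tend to zero, the right-hand side becomes essentially the $n$th term of the Taylor series of $\partial S/\partial\varepsilon$. The terms of a convergent series tend to zero, while the left-hand side does not depend on $n$. This forces $h\geq r$. For the fourth step, we write down the inverse of $a-\lambda$ and check it.

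The ideas behind this argument are classical. That positivity ties the growth of Taylor coefficients to a singularity on the real axis is the principle of Pringsheim's theorem and of Landau's theorem; see \cite[Theorem IV.6]{FS} and \cite[Chapter II]{Widder}. Inequality (\ref{scalar}) is a form of Markov's inequality, of the kind used to recover a norm from moments in a faithful state \cite[Lecture 3]{NS}. Negative moments of $h$ appear in the work of Haagerup, Kemp, and Speicher \cite{HKS} on resolvent norms of $R$-diagonal operators. Finally, the use of a faithful trace to show that a one-sided inverse is two-sided goes back to Kaplansky and Montgomery \cite{Montgomery}; see also \cite{Choi}. Our contribution is to combine these ideas into a direct proof of the theorem. None of the results just mentioned is assumed.

Section \ref{proof.sec} contains the complete proof. Section \ref{applications.sec}, which is not needed for it, shows that the same inequality determines the norm of the resolvent and gives a sharp growth condition that can replace analyticity.

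\section{A real-variable proof of the characterization\label{proof.sec}}

\subsection{Algebras with a faithful trace}

Throughout, $\mathcal{A}$ is a unital $C^{\ast}$-algebra and $\tr$ is a \textbf{faithful tracial state} on $\mathcal{A}$. Thus, $\tr$ is a positive linear functional, $\tr[1]=1$, $\tr[xy]=\tr[yx]$ for all $x,y\in\mathcal{A}$, and the only non-negative element with trace zero is $0$. Every tracial von Neumann algebra is an example.

Our one tool is the continuous functional calculus: for self-adjoint $h\in\mathcal{A}$ with spectrum $\sigma(h)$, the map $\phi\mapsto\phi(h)$ is an isometric, order-preserving, unital $\ast$-homomorphism from $C(\sigma(h))$ into $\mathcal{A}$. In particular, $\phi\mapsto\tr[\phi(h)]$ respects inequalities and uniform limits.

\subsection{The regularized log potential and its Taylor series}

Fix $a\in\mathcal{A}$ and $\lambda\in\mathbb{C}$, and put
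\[
b=a-\lambda,\qquad h=b^{\ast}b,\qquad m=\min\sigma(h)\geq0.
\]
The \textbf{regularized log potential} of $a$ is
\begin{equation}
S(\lambda,\varepsilon)=\tr[\log(h+\varepsilon)],\quad\varepsilon>0.\label{Sdef}
\end{equation}
The same formula defines $S$ for all $\varepsilon>-m$. For such $\varepsilon$ and for real $s$ with $|s|<m+\varepsilon$, the power series of $\log(1+s/(\xi+\varepsilon))$ converges uniformly for $\xi\geq m$, so that
\[
S(\lambda,\varepsilon+s)=S(\lambda,\varepsilon)+\sum_{n=0}^{\infty}(-1)^{n}\,\tr[(h+\varepsilon)^{-n-1}]\,\frac{s^{n+1}}{n+1}.
\]
Hence $\partial S/\partial\varepsilon$ is real analytic on $(-m,\infty)$, and its Taylor series at $\varepsilon$ is
\begin{equation}
\frac{\partial S}{\partial\varepsilon}(\lambda,\varepsilon+s)=\sum_{n=0}^{\infty}(-1)^{n}\,\tr[(h+\varepsilon)^{-n-1}]\,s^{n}.\label{Taylor}
\end{equation}

\subsection{The main result}

We can now state and prove the theorem.

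\begin{theorem}[Hall--Ho]\label{main.thm}
Let $\mathcal{A}$ be a tracial von Neumann algebra or, more generally, a unital $C^{\ast}$-algebra with a faithful tracial state. For $a\in\mathcal{A}$ and $\lambda\in\mathbb{C}$, the following are equivalent.
\begin{enumerate}
\item\label{analytic.point} For some $\delta>0$, there is a real-analytic function $f$ on $(-\delta,\infty)$ such that $f(\varepsilon)=\frac{\partial S}{\partial\varepsilon}(\lambda,\varepsilon)$ for all $\varepsilon>0$.
\item\label{invertible.point} The element $a-\lambda$ is invertible in $\mathcal{A}$; that is, $\lambda\notin\sigma(a)$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $b=a-\lambda$ is invertible, so is $h$. Then $m>0$, and (\ref{Taylor}) gives Point \ref{analytic.point} with $\delta=m$.

Now assume Point \ref{analytic.point}. Choose $r>0$ so that the Taylor series of $f$ at $0$ converges at $r$, and let $q=\max(1-h/r,0)$. By (\ref{scalar}) and (\ref{Taylor}), for all $\varepsilon>0$ and $n\geq0$,
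\begin{equation}
0\leq\tr[q]\leq(r+\varepsilon)^{n+1}\,\tr[(h+\varepsilon)^{-n-1}]=(r+\varepsilon)^{n+1}\,\frac{|f^{(n)}(\varepsilon)|}{n!}.\label{key}
\end{equation}
As $\varepsilon\rightarrow0^{+}$, the right-hand side tends to $r^{n+1}|f^{(n)}(0)|/n!$, which in turn tends to $0$ as $n\rightarrow\infty$, by the choice of $r$. Thus $\tr[q]=0$, and $q=0$ by faithfulness. This means that $h\geq r$, so $h$ is invertible.

The element $c=h^{-1}b^{\ast}$ satisfies $cb=1$. Hence the self-adjoint element $e=1-bc$ satisfies $e^{2}=e$, so it is non-negative, and $\tr[e]=1-\tr[cb]=0$. By faithfulness again, $e=0$. Therefore $c$ is a two-sided inverse of $b$.
\end{proof}

\begin{remark}
The element $e$ is the projection $1-uu^{\ast}$ in the proof of \cite[Lemma 2.8]{HallHo}, where $u$ is the polar part of $b$. The formula $e=1-bh^{-1}b^{\ast}$ makes it unnecessary to construct $u$.
\end{remark}

\section{Applications of the estimate\label{applications.sec}}

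\subsection{The norm of the resolvent}

By (\ref{Taylor}), for each $n\geq1$ the monotone limit
\[
M_{n}=\lim_{\varepsilon\rightarrow0^{+}}\frac{1}{(n-1)!}\left\vert\frac{\partial^{n}S}{\partial\varepsilon^{n}}(\lambda,\varepsilon)\right\vert=\lim_{\varepsilon\rightarrow0^{+}}\tr[(h+\varepsilon)^{-n}]
\]
exists in $(0,\infty]$, with no assumption of analyticity. The next result is the familiar formula for a norm as a limit of moments, expressed in terms of $S$. We set $\Vert(a-\lambda)^{-1}\Vert=\infty$ when $\lambda\in\sigma(a)$.

\begin{corollary}\label{norm.cor}
For every $\lambda\in\mathbb{C}$,
\begin{equation}
\lim_{n\rightarrow\infty}M_{n}^{1/n}=\Vert(a-\lambda)^{-1}\Vert^{2}.\label{normFormula}
\end{equation}
If $\lambda\notin\sigma(a)$, then $\Vert(a-\lambda)^{-1}\Vert^{-2}$ is both the radius of convergence of the Taylor series of $f$ at $0$ and the largest possible $\delta$ in Theorem \ref{main.thm}.
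\end{corollary}

\begin{proof}
By the last paragraph of the proof of Theorem \ref{main.thm}, $b$ is invertible exactly when $m>0$. In that case $h^{-1}=b^{-1}(b^{-1})^{\ast}$. So in all cases, the right-hand side of (\ref{normFormula}) is $1/m$, where $1/0=\infty$.

Clearly $M_{n}\leq m^{-n}$. If $r>m$, then $q=\max(1-h/r,0)$ is nonzero, so $\tr[q]>0$. By (\ref{scalar}), we have $M_{n}\geq r^{-n}\tr[q]$, and hence $\liminf M_{n}^{1/n}\geq1/r$. Letting $r$ decrease to $m$ proves (\ref{normFormula}).

Now let $m>0$. Since $|f^{(n)}(0)|/n!=M_{n+1}$, the radius of convergence is $m$. We have seen that $\delta=m$ is possible. If some $\delta>m$ were possible, uniqueness of real-analytic continuation would give $f(\varepsilon-m)=\tr[(h-m+\varepsilon)^{-1}]$ for all $\varepsilon>0$. Theorem \ref{main.thm}, applied to the element $(h-m)^{1/2}$ at the point $0$, would then show that $h-m$ is invertible, contrary to $m\in\sigma(h)$.
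\end{proof}

\subsection{Growth of the derivatives}

By Corollary \ref{norm.cor}, to show that $\lambda\notin\sigma(a)$ it suffices to find a constant $C$ with $M_{n}\leq C^{n}$ for infinitely many $n$. No faster rate of growth suffices.

\begin{example}
Let $K_{1},K_{2},\ldots$ be positive numbers with $K_{n}^{1/n}\rightarrow\infty$. For $k\geq1$, set
\[
w_{k}=2^{-k}\inf_{n\geq1}K_{n}k^{-n}.
\]
Then $0<w_{k}\leq2^{-k}K_{1}$, so $W=\sum_{k}w_{k}$ is finite and $\tr[x]=W^{-1}\sum_{k}w_{k}x_{k}$ makes $\ell^{\infty}$ a tracial von Neumann algebra. The element $a=(k^{-1/2})_{k\geq1}$ is not invertible. Nevertheless, at $\lambda=0$ we have
\[
M_{n}=W^{-1}\sum_{k=1}^{\infty}w_{k}k^{n}\leq K_{n}/W,\quad n\geq1.
\]
In particular, all the $\varepsilon$-derivatives of $S$ can stay bounded as $\varepsilon\rightarrow0^{+}$ at a point of the spectrum.
\end{example}

\end{document}
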